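\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremintro}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\esf{\mathbb{S}}
\def\Mb{\overline{M}}
\def\Hol{\mathcal{O}(\overline{M})}
\def\Scal{\mathcal{S}}
\def\Xcal{\mathcal{X}}
\def\ep{\epsilon}
\def\de{\delta}
\def\s{\sigma}
\def\cte{\mathrm{const}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Compact complete minimal immersions]{A short construction of
compact complete minimal immersions in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53A10; Secondary 53C42, 30F99}
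\keywords{Complete minimal surfaces, Plateau problem, Ahlfors function}

\begin{abstract}
We give a short proof of Alarc\'on's theorem that a compact minimal
surface with boundary in $\R^3$ can be uniformly approximated by
complete ones, of the same topological type, whose boundary is
embedded and has Hausdorff dimension $1$. The proof rests on one
explicit deformation: a high power of an Ahlfors function, times a
fixed spinor, is added to the Weierstrass data. Apart from this it
uses only classical function theory and the Baire category theorem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Complete bounded minimal surfaces in $\R^3$ have been known to exist
since the work of Nadirashvili \cite{N}. His example is a disk,
obtained by applying Runge's theorem and the L\'opez--Ros
transformation along a labyrinth. The same method later produced
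complete disks bounded by Jordan curves of Hausdorff dimension $1$
(Mart\'in and Nadirashvili \cite{MN}) and density theorems for
surfaces of finite topology (Alarc\'on, Ferrer and Mart\'in
\cite{AFM}). Alarc\'on \cite{A} combined these two developments. We
adopt his terminology.

\begin{definition}
Let $M$ be a domain in a compact Riemann surface. A conformal minimal
immersion $X:M\to\R^3$ is called compact if it has a continuous
extension to $\Mb$. The extension is also denoted by $X$.
\end{definition}

The main results of \cite{A} are the two theorems below. In them,
$\de^H$ is the Hausdorff distance, and minimal surfaces are connected
and immersed in their interior, as in \cite{A}.

\begin{theoremintro}
Every open orientable surface of finite topology is homeomorphic to
the domain of a compact complete minimal immersion $X:M\to\R^3$ which
embeds $\partial M$ onto a set of Hausdorff dimension $1$.

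If a finite family $\Sigma$ of closed curves in $\R^3$ spans a minimal
surface and $\xi>0$, then some immersion with these properties
satisfies $\de^H(\Sigma,X(\partial M))<\xi$.
\end{theoremintro}

\begin{theoremintro}
Every minimal surface spanning finitely many closed curves in $\R^3$
is a limit, in the Hausdorff distance, of compact complete minimal
surfaces.
\end{theoremintro}

Both follow from an approximation theorem, \cite[Theorem 1]{A}, which
is Theorem \ref{teo} below. A second proof comes from the
Riemann--Hilbert method of Alarc\'on and Forstneri\v c \cite{AF1}. With
it, Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez
\cite{ADFL} kept the conformal structure fixed and obtained Jordan
boundary curves, in $\R^n$ for all $n\geq3$. The estimate of the
Hausdorff dimension was added in \cite{AF2}. This is the work closest
to ours. In it, a Riemann--Hilbert problem is solved on small disks
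abutting the boundary, and the solutions are glued to the rest of the
surface by means of holomorphic sprays. The construction also needs the
Mergelyan theorem for minimal surfaces and the theorem of
Forstneri\v c and Wold \cite{FW} on exposing boundary points. The same
scheme is followed in \cite[Chapters 6 and 7]{AFL2} and in the recent
paper \cite{AF3}.

Our purpose is to give a proof that needs none of these tools, and no
labyrinth. Let $h$ be a nonconstant holomorphic function on $\Mb$ with
$|h|=1$ on $\partial M$. We replace the spinor $s$ of a given immersion
by
\begin{equation}\label{eq:idea}
s+\sqrt{2n+1}\;h^n\s ,
\end{equation}
where $\s$ is a fixed holomorphic spinor and $n$ is large. This formula
is defined on the whole surface, so there is nothing to glue. It acts
along the whole boundary, so there are no gaps to be treated by other
means. The new metric can be read off from it, and every path to the
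boundary is seen to gain a length comparable to the displacement $\de$
of the boundary. The displacement can be made almost orthogonal to any
prescribed vector field. Hence $k$ steps increase the intrinsic radius
by about $k\de$, while the surface moves only by about $\sqrt{k}\,\de$.
The periods are restored by solving a linear system, and the Baire
theorem replaces the infinite recursion. The conformal structure is
preserved and the boundary consists of Jordan curves.

What is new here is the proof, not the statements. Several of its
ingredients are borrowed. On the disk, with $h(z)=z$, the deformation
\eqref{eq:idea} and the computation of its boundary values are those of
\cite[Lemma 3.1]{AF1}; variable directions appear in
\cite[Lemma 3.1]{ADFL}. Our contribution is to make it global by means
of the Ahlfors function, and to obtain the gain of length from it alone.
The use of Pythagoras' theorem is due to Nadirashvili \cite{N}, and
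the creation of length by fast oscillation recalls Nash \cite{Na} and
Jones \cite{J}. Periods were controlled by scalar multipliers in
\cite{AFL1}. Lemma \ref{lem:inj} is a linear version of the general
position argument of \cite[Theorem 4.5]{ADFL}. The Baire theorem was
applied to minimal immersions, in the compact-open topology, by
Alarc\'on and L\'opez \cite{AL}, and the covering argument for the
Hausdorff dimension comes from \cite{MN,A}. No result of these papers
is used in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

Here we fix the notation, state the classical facts that we need, and
prove three elementary lemmas.

\subsection{Riemann surfaces background}

\begin{definition}
A bordered domain is the complement $M$, in a compact connected Riemann
surface $M'$, of a nonempty finite family of pairwise disjoint closed
disks bounded by analytic Jordan curves.
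\end{definition}

Fix such an $M$ and a Riemannian distance $\dist$ on $M'$. A map is
called holomorphic, or a conformal minimal immersion, on $\Mb$ if it is
so on a neighborhood of $\Mb$. We write $\Hol$ for the space of
holomorphic functions on $\Mb$. We use the following theorems.

\begin{enumerate}[\rm (F1)]
\item (Weierstrass; see \cite[\S26]{F}.) On an open Riemann surface,
every meromorphic function is a quotient of two holomorphic functions
without common zeros, and the values of a holomorphic function can be
prescribed on any finite set.

\item (Bishop \cite{B}.) Let $\Gamma$ be a compact set with empty
interior in an open Riemann surface $R$, such that no component of
$R\setminus\Gamma$ is relatively compact. Then every continuous
function on $\Gamma$ is a uniform limit of functions holomorphic on
$R$.

\item (Ahlfors \cite{Ah}.) There is a nonconstant $h\in\Hol$ with
$|h|=1$ on $\partial M$.
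\end{enumerate}

Fix $h$ as in (F3). It maps $M$ properly onto the unit disk, so we can
choose $p_0\in M$ with $h(p_0)=0$. For $0<r\leq 1$ put
\[
K_r=\{p\in\Mb\;|\;|h(p)|\leq r\}.
\]
The sets $K_r$ with $r<1$ are compact and exhaust $M$. The differential
$dh$ has no zeros on $\partial M$, since near such a zero $|h|$ would
exceed $1$ at some points of $M$. Hence, for a fixed $r_0<1$ close to
$1$, the collar
\[
A=\{p\in\Mb\;|\;|h(p)|\geq r_0\}
\]
is mapped by $h$ onto $\{r_0\leq|\zeta|\leq1\}$ as a finite unbranched
covering. By a \emph{radius} we mean a lift to $A$ of a segment
$\{t\zeta\;|\;r_0\leq t\leq1\}$, $\zeta\in\esf^1$. Every point of $A$
lies on a radius, and along a radius $|dh|=dt$, where $t=|h|$.

Fix also piecewise smooth simple loops $C_1,\dots,C_\nu\subset M$,
meeting only at $p_0$, whose complement in $\Mb$ consists of one collar
for each boundary curve. They form a basis of $H_1(\Mb,\mathbb{Z})$. (If
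$M$ is a disk, then $\nu=0$ and their union is taken to be $\{p_0\}$.)

\subsection{Minimal surfaces background}

We denote by $\|\cdot\|$ the Euclidean norm, and by
$\langle\cdot,\cdot\rangle$ the complex bilinear extension of the
scalar product of $\R^3$. Define $Q:\C^2\to\C^3$ by
\[
Q(a,b)=\big(a^2-b^2,\;i(a^2+b^2),\;2ab\big).
\]
Its values are the null vectors, that is, the $z\in\C^3$ with
$\langle z,z\rangle=0$. We have $\|Q(s)\|=\sqrt2\,\|s\|^2$. The real
and imaginary parts of a null vector have equal length, so
\begin{equation}\label{eq:norm}
\|\re(\zeta\,Q(s))\|=|\zeta|\,\|s\|^2,\qquad \zeta\in\C,\ s\in\C^2.
\end{equation}

Let $X:\Mb\to\R^3$ be a conformal minimal immersion. Its Weierstrass
form $\Phi=2\partial X$ is holomorphic, null and nowhere zero, and
$dX=\re\Phi$ (see \cite{O}). By (F1), the Gauss map of $X$ is a quotient
$a/b$, where $s=(a,b)\in\Hol^2$ has no zeros. Then
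\begin{equation}\label{eq:spinor}
\Phi=Q(s)\,\theta,\qquad ds_X=\|s\|^2\,|\theta|,
\end{equation}
where $\theta$ is a holomorphic $1$-form without zeros and $ds_X$ is
the induced length element. Conversely, if $s$ and $\theta$ are
holomorphic and nowhere zero, and $Q(s)\theta$ has purely imaginary
periods, then $\re\int Q(s)\theta$ is a conformal minimal immersion.

\begin{definition}
We denote by $\Scal$ the set of conformal minimal immersions
$\Mb\to\R^3$ with nonconstant Gauss map, and by $\Xcal$ the closure of
$\Scal$ in the space of continuous maps $\Mb\to\R^3$ with the uniform
norm.
\end{definition}

The elements of $\Xcal$ are harmonic and weakly conformal in $M$, and
convergence in $\Xcal$ implies $C^1$ convergence on every $K_r$ with
$r<1$.

\emph{Every conformal minimal immersion $\Mb\to\R^3$ belongs to
$\Xcal$.} Indeed, if its Gauss map is constant, then after a rigid
motion it has the form $\re(F,iF,0)$, where $F\in\Hol$ has no critical
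points. It is then the limit, as $t\to0$, of the immersions
\[
\re\Big(F-\tfrac{t^2}{3}F^3,\;i\big(F+\tfrac{t^2}{3}F^3\big),\;tF^2\Big).
\]
These have data $s=(1,tF)$ and $\theta=dF$, so they lie in $\Scal$ for
$t\neq0$.

For $X\in\Xcal$ and $0<r<1$, let $\ell_r(X)$ be the infimum of the
$ds_X$-lengths of the paths in $K_r$ from $p_0$ to $\{|h|=r\}$. For
$X\in\Scal$ we allow $r=1$ and write $\ell(X)=\ell_1(X)$; this is the
intrinsic distance from $p_0$ to $\partial M$. We record two facts.

\begin{enumerate}[\rm (D1)]
\item If $r<1$ and $dX$ has no zeros on $K_r$, then $\ell_r(Y)\to
\ell_r(X)$ as $Y\to X$ in $C^1$ on $K_r$. This is because
$ds_Y/ds_X\to1$ uniformly there.
\item If $X\in\Scal$, then $\ell_r(X)\to\ell(X)$ as $r\to1$. Prolonging
paths along radii gives in fact $0\leq\ell(X)-\ell_r(X)\leq\cte\,(1-r)$
for $r\geq r_0$.
\end{enumerate}

\subsection{Preliminary lemmas}

The first lemma says that, up to a factor of modulus one, continuous
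spinors on $\partial M$ can be approximated by holomorphic ones.

\begin{lemma}\label{lem:app}
Given a continuous map $\tau:\partial M\to\C^2$ and $\eta>0$, there are
$\s\in\Hol^2$ and $m\in\N$ such that $\|h^{-m}\s-\tau\|<\eta$ on
$\partial M$.
\end{lemma}

\begin{proof}
For $\zeta\in\esf^1$, (F1) gives a map in $\Hol^2$ that agrees with
$\tau$ on the finite set $\Mb\cap h^{-1}(\zeta)$. It is $\eta$-close to
$\tau$ on the part of $\partial M$ lying over some open arc around
$\zeta$. Cover $\esf^1$ by finitely many of these arcs, with
corresponding maps $\s_j$, and let $\{\chi_j\}$ be a subordinate
partition of unity. Then $\|\sum_j(\chi_j\circ h)\,\s_j-\tau\|<\eta$ on
$\partial M$. This inequality persists when each $\chi_j$ is replaced
by a Laurent polynomial $P_j$ close enough to it on $\esf^1$. Take
$\s=h^m\sum_j(P_j\circ h)\,\s_j$ with $m$ large.
\end{proof}

The second lemma serves both to close periods and to separate boundary
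points. Two distinct points $p,q\in\partial M$ can be joined by a
piecewise smooth simple arc $C_0\subset\Mb$ that meets
$C_1\cup\dots\cup C_\nu$ exactly at $p_0$: join each of them to $p_0$
inside its collar.

\begin{lemma}\label{lem:per}
If $X\in\Scal$ has Weierstrass form $\Phi$, and $C_0$ is as above, then
the linear map
\[
\Hol\to(\C^3)^{\nu+1},\qquad
f\mapsto\Big(\int_{C_j}f\,\Phi\Big)_{j=0,\dots,\nu},
\]
is surjective.
\end{lemma}

\begin{proof}
Suppose that $\lambda_0,\dots,\lambda_\nu\in\C^3$ satisfy
\begin{equation}\label{eq:dual}
\sum_{j=0}^\nu\int_{C_j}f\,\langle\lambda_j,\Phi\rangle=0
\end{equation}
for all $f\in\Hol$. We must show that all $\lambda_j$ vanish. Let
$\Gamma=C_0\cup\dots\cup C_\nu$, and let $R\supset\Mb$ be a slightly
larger bordered domain. The map $H_1(\Gamma)\to H_1(R)$ is injective,
so no component of $R\setminus\Gamma$ is relatively compact in $R$. By
(F2), equation \eqref{eq:dual} holds for all continuous $f$ on
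$\Gamma$. Taking $f$ supported in small subarcs, we find that
$\langle\lambda_j,\Phi\rangle$ vanishes along $C_j$, hence identically.
If $\lambda_j\neq0$, then $\langle\lambda_j,Q(a,b)\rangle=0$ is a
nontrivial homogeneous quadratic equation in $(a,b)$. It forces the
Gauss map $a/b$ to be constant, contrary to $X\in\Scal$.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $P$ be a compact subset of $\partial M\times\partial M$ disjoint
from the diagonal. Every $X\in\Scal$ is a uniform limit of immersions
$Y\in\Scal$ such that $Y(p)\neq Y(q)$ for all $(p,q)\in P$.
\end{lemma}

\begin{proof}
For each $(p,q)\in P$, Lemma \ref{lem:per} gives three functions
$f\in\Hol$ such that the forms $f\Phi$ are exact and the three vectors
$\re\int_p^qf\Phi$ are a basis of $\R^3$. They remain a basis for
nearby pairs. By compactness, there are $f_1,\dots,f_m\in\Hol$, with
all $f_j\Phi$ exact, such that the vectors $\re\int_p^qf_j\Phi$ span
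$\R^3$ for every $(p,q)$ in an open neighborhood $U$ of $P$ in
$\partial M\times\partial M$. For $t\in\R^m$ put
\[
X_t=X+\sum_{j=1}^m t_j\re\int_{p_0}f_j\Phi .
\]
Its Weierstrass form is $(1+\sum_j t_jf_j)\Phi$, so $X_t\in\Scal$ for
small $t$. The map $(t,p,q)\mapsto X_t(q)-X_t(p)$ is a submersion
$\R^m\times U\to\R^3$. Its zero set is therefore a manifold of dimension
$m-1$ (or is empty), and projects to a set of measure zero in $\R^m$.
Take $Y=X_t$ with $t$ small and outside this set.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main lemma}

The following lemma carries the whole construction. It increases the
intrinsic radius to first order in $\de$, at a cost of second order.

\begin{lemma}\label{lem:main}
Let $X\in\Scal$, let $D:\partial M\to\R^3$ be a smooth map, and let
$\de>0$. Then there is $Y\in\Scal$ such that
\begin{enumerate}[\rm ({L\ref{lem:main}}.1)]
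\item $\|D+Y-X\|^2<\|D\|^2+2\de^2$ on $\partial M$;
\item $\ell(Y)>\ell(X)+\de/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi=Q(s)\theta$ as in \eqref{eq:spinor}. On the collar $A$ we
have $\theta=\rho\,dh$, where $\rho$ is holomorphic and nowhere zero.

\medskip
\noindent\emph{Step 1: the direction.} We claim that there is
$\s\in\Hol^2$ such that
\begin{equation}\label{eq:sigma}
\frac{\de}{2}<|\rho|\,\|\s\|^2<\de
\quad\text{and}\quad
|\langle D,\rho\,Q(\s)\rangle|<\frac{\de^2}{2}
\qquad\text{on }\partial M.
\end{equation}
The horizontal projection of $D(\partial M)$ has zero area. So there is
$c\in\R^3$, with $\|c\|<\de/4$, such that $E=D+c$ avoids the vertical
axis. Thus $w=E_1+iE_2$ has no zeros on $\partial M$. We have
\[
\langle E,Q(a,b)\rangle=w\,a^2+2E_3\,ab-\overline w\,b^2,
\]
and this vanishes for $(a,b)=(\overline w,\,E_3+\|E\|)$. Multiplying
this pair by a positive function, we obtain a continuous map
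$\tau:\partial M\to\C^2$ with $\langle E,Q(\tau)\rangle=0$ and
$|\rho|\,\|\tau\|^2=3\de/4$. Then
\[
|\langle D,\rho\,Q(\tau)\rangle|=|\langle c,\rho\,Q(\tau)\rangle|
\leq\frac{\de}{4}\cdot\sqrt2\cdot\frac{3\de}{4}<\frac{\de^2}{2}.
\]
So $\tau$ satisfies the inequalities \eqref{eq:sigma}. They persist
under small perturbations and under multiplication by a function of
modulus one. The claim follows from Lemma \ref{lem:app}.

Put $v=\rho\,Q(\s)$, a holomorphic map on $A$.

\medskip
\noindent\emph{Step 2: the immersions.} For $n\in\N$, write $N=2n+1$ and
\[
s_n=s+\sqrt N\,h^n\s+c_n,\qquad \Phi_n=Q(s_n)\,\theta .
\]
Here $c_n\in\C^2$ is a constant with $\|c_n\|<1/N$, chosen so that
$s_n$ has no zeros on $\Mb$. This is possible because a smooth image of
$\Mb$ in $\C^2$ has measure zero. Since $|h|<1$ in $M$, we have
$\Phi_n\to\Phi$ uniformly on compact subsets of $M$, and in particular
on $C_1,\dots,C_\nu$.

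By Lemma \ref{lem:per}, there is a subspace $H\subset\Hol$ of dimension
$3\nu$ on which $f\mapsto(\int_{C_j}f\Phi)_{j=1,\dots,\nu}$ is an
isomorphism onto $(\C^3)^\nu$. The linear maps defined on $H$ in the
same way by $\Phi_n$ converge to this one. Hence, for large $n$, the
linear system
\[
\int_{C_j}f_n\,\Phi_n=\int_{C_j}(\Phi-\Phi_n),\qquad j=1,\dots,\nu,
\]
has a solution $f_n\in H$, and $f_n\to0$ in $H$, so uniformly on $\Mb$.
The form $(1+f_n)\Phi_n$ has the same periods as $\Phi$. Therefore, for
large $n$,
\[
Y_n=X(p_0)+\re\int_{p_0}(1+f_n)\,\Phi_n
\]
is a conformal minimal immersion of $\Mb$. Moreover $Y_n\to X$ in $C^1$
on compact subsets of $M$, so $Y_n\in\Scal$ for large $n$. We show that
$Y=Y_n$ has the required properties when $n$ is large enough. Below, all
constants are independent of $n$ and of the point or radius considered.

\medskip
\noindent\emph{Step 3: the boundary values.} Since $Q$ is quadratic,
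\[
Q(s_n)=Q(s)+Nh^{2n}Q(\s)+O\big(1/N+\sqrt N\,|h|^n\big).
\]
On $A$ we also have $Nh^{2n}Q(\s)\,\theta=v\,d(h^N)=d(h^Nv)-h^Ndv$.
Consequently, on $A$,
\[
\|\Phi_n-\Phi-d(h^Nv)\|\leq\cte\,\big(1/N+\sqrt N\,|h|^n\big)\,|dh| .
\]
Also $\|\Phi_n\|\leq\cte\,(1+N|h|^{2n})\,|dh|$ on $A$, by the definition
of $s_n$. Now $\int_0^1\sqrt N\,t^n\,dt\leq2/\sqrt N$ and
$\int_0^1Nt^{2n}\,dt=1$. So, along every radius $\gamma$,
\[
\int_\gamma\big\|(1+f_n)\Phi_n-\Phi-d(h^Nv)\big\|
\leq\cte\,\Big(\frac1{\sqrt N}+\max_{\Mb}|f_n|\Big)\longrightarrow0 .
\]
The radii start on the compact set $\{|h|=r_0\}\subset M$, where both
$Y_n-X$ and $h^Nv$ tend to zero uniformly. It follows that
\begin{equation}\label{eq:boundary}
Y_n-X-\re(h^Nv)\longrightarrow0\qquad\text{uniformly on }\partial M.
\end{equation}
On $\partial M$ we have $|h|=1$, so \eqref{eq:norm} gives
\[
\|D+\re(h^Nv)\|^2\leq\|D\|^2+2\,|\langle D,v\rangle|+|\rho|^2\|\s\|^4 .
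\]
The right-hand side does not depend on $n$, and by \eqref{eq:sigma} it
is strictly less than $\|D\|^2+2\de^2$ on the compact set $\partial M$.
Together with \eqref{eq:boundary}, this proves (L\ref{lem:main}.1) for
large $n$.

\medskip
\noindent\emph{Step 4: the intrinsic radius.} Choose $\beta$ with
$\de/2<\beta<\min_{\partial M}|\rho|\,\|\s\|^2$, and consider the layers
\[
L_n=\{p\in\Mb\;|\;|h(p)|^N\geq1/2\},
\]
which shrink to $\partial M$. On $L_n$ we have $|h|^n\geq1/2$, and
$\|\s\|$ is bounded away from zero there for large $n$. Hence the term
$\sqrt N\,h^n\s$ tends to infinity uniformly on $L_n$, while $s+c_n$
stays bounded. By \eqref{eq:spinor}, for large $n$ we get on $L_n$
\begin{align*}
ds_{Y_n}=|1+f_n|\,\|s_n\|^2\,|\rho|\,|dh|
&=(1+o(1))\,|\rho|\,\|\s\|^2\,N|h|^{2n}\,|dh|\\
&\geq\beta\,|d(h^N)| .
\end{align*}
Fix $r<1$, and let $n$ be so large that also $r^N<1/2$. Every path from
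$p_0$ to $\partial M$ begins with a subpath in $K_r$ that reaches
$\{|h|=r\}$. It ends with a subpath in $L_n$, disjoint from the first
one, along which $|h|^N$ goes from $1/2$ to $1$. Thus
\[
\ell(Y_n)\geq\ell_r(Y_n)+\beta/2 .
\]
Let $n\to\infty$ and then $r\to1$. By (D1) and (D2),
\[
\liminf_{n\to\infty}\ell(Y_n)\geq\ell(X)+\beta/2>\ell(X)+\de/4 .
\]
This proves (L\ref{lem:main}.2) for large $n$.
\end{proof}

Finitely many applications of the lemma make the intrinsic radius as
large as we wish.

\begin{lemma}\label{lem:radius}
For any $X\in\Scal$, $\ep>0$ and $\lambda>0$, there is $Y\in\Scal$ with
$\|Y-X\|<\ep$ on $\Mb$ and $\ell(Y)>\lambda$.
\end{lemma}

\begin{proof}
Let $k\in\N$ and $\de=\ep/\sqrt{2k}$. Put $X_0=X$, and for
$j=0,\dots,k-1$ let $X_{j+1}$ be given by Lemma \ref{lem:main} applied
to $X_j$, with $D=X_j-X$. Then $\|X_{j+1}-X\|^2<\|X_j-X\|^2+2\de^2$ on
$\partial M$. Hence $\|X_k-X\|^2<2k\de^2=\ep^2$ on $\partial M$, and so
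on $\Mb$ by the maximum principle. On the other hand,
$\ell(X_k)>k\de/4=\ep\sqrt{k/32}$. Take $Y=X_k$ with $k$ large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Compact complete minimal immersions in $\R^3$}

We can now prove the approximation theorem. The statement below contains
\cite[Theorem 1 and Corollary 2]{A}: in the notation of that paper, take
$M=M(\mathcal J)$ and $K=\overline{M(\mathcal J^\ep)}$.

\begin{theorem}\label{teo}
Let $M$ be a bordered domain and $\phi:M\to\R^3$ a compact minimal
immersion. Given $\ep>0$ and a compact set $K\subset M$, there are a
bordered domain $M_\ep$ and a continuous map
$X:\overline{M_\ep}\to\R^3$ with the following properties.
\begin{enumerate}[\rm (I)]
\item $K\subset M_\ep\subset\overline{M_\ep}\subset M$, and $M_\ep$ is
homeomorphic to $M$.
\item $X_{|M_\ep}$ is a complete conformal minimal immersion.
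\item $\|X-\phi\|<\ep$ on $\overline{M_\ep}$.
\item $X_{|\partial M_\ep}$ is an embedding. In particular,
$X(\partial M_\ep)$ is a union of finitely many disjoint Jordan curves.
\item $\de^H\big(\phi(\Mb),X(\overline{M_\ep})\big)<\ep$ and
$\de^H\big(\phi(\partial M),X(\partial M_\ep)\big)<\ep$.
\item The set $X(\partial M_\ep)$, and each of its components, has
Hausdorff dimension $1$.
\end{enumerate}
If $\phi$ is a conformal minimal immersion on $\Mb$, then
{\rm (II)--(VI)} can also be achieved with $M_\ep=M$.
\end{theorem}

\subsection{Proof of Theorem \ref{teo}}

We begin with the last assertion, so that $\phi\in\Xcal$. For $n\in\N$
define three subsets of the complete metric space $\Xcal$.
\begin{itemize}
\item $\mathcal U_n$ consists of the maps $X$ for which there is
$r\in(1-1/n,1)$ such that $dX$ has no zeros on $K_r$ and
$\ell_r(X)>n$.
\item $\mathcal V_n$ consists of the maps $X$ such that $X(p)\neq X(q)$
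whenever $p,q\in\partial M$ and $\dist(p,q)\geq1/n$.
\item $\mathcal W_n$ consists of the maps $X$ such that $X(\partial M)$
is covered by finitely many open balls whose radii $R_j$ satisfy
$\sum_jR_j^{1+1/n}<1/n$.
\end{itemize}
The set $\mathcal U_n$ is open by (D1), and dense by Lemma
\ref{lem:radius} and (D2). The sets $\mathcal V_n$ and $\mathcal W_n$
are open by compactness, and $\mathcal V_n$ is dense by Lemma
\ref{lem:inj}. Finally, $\mathcal W_n$ contains $\Scal$, because
finitely many curves of finite length can be covered by $k$ balls of
radius $\cte/k$ for all large $k$. By the Baire theorem there is
\[
X\in\bigcap_{n\in\N}(\mathcal U_n\cap\mathcal V_n\cap\mathcal W_n)
\qquad\text{with }\|X-\phi\|<\ep\text{ on }\Mb.
\]
Let us verify the conclusions for this map, with $M_\ep=M$.

\smallskip
\noindent$\bullet$ Statement (III) holds by construction, and it implies
(V).

\noindent$\bullet$ Since $X$ lies in every $\mathcal U_n$, its
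differential has no zeros in $M$, so $X_{|M}$ is a conformal minimal
immersion. A divergent path starting at $p_0$ leaves every $K_r$ with
$r<1$, so its length exceeds every $n$. This proves (II).

\noindent$\bullet$ Since $X$ lies in every $\mathcal V_n$, it is
injective on the compact set $\partial M$. This proves (IV).

\noindent$\bullet$ Let $\alpha>1$. If $1+1/n\leq\alpha$, the covering
given by $X\in\mathcal W_n$ satisfies $\sum_jR_j^\alpha<1/n$. Hence
$X(\partial M)$ has zero $\alpha$-dimensional Hausdorff measure, and its
dimension is at most $1$. Each of its components is a Jordan curve, so
it projects onto a nondegenerate segment and has dimension at least
$1$. This proves (VI).

\smallskip
Now consider the general case. Each boundary curve of $M$ is the unit
circle in a holomorphic coordinate on an annulus around it. Replace it
by a nearby concentric circle inside $M$. If the new circles are close
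enough to the old ones, they bound a bordered domain $M_\ep$ satisfying
(I), and the uniform continuity of $\phi$ gives
\[
\de^H\big(\phi(\Mb),\phi(\overline{M_\ep})\big)<\ep/2,\qquad
\de^H\big(\phi(\partial M),\phi(\partial M_\ep)\big)<\ep/2 .
\]
The map $\phi$ is a conformal minimal immersion on $\overline{M_\ep}$.
Applying the case already proved to $M_\ep$, with $\ep/2$ in place of
$\ep$, completes the proof. \qed

\subsection{Some consequences of Theorem \ref{teo}}

It remains to deduce the two theorems in the introduction. The first
corollary gives the existence statement, since bordered domains realize
every genus and every positive number of ends.

\begin{corollary}
Every bordered domain $M$ carries a compact complete minimal immersion
$X:M\to\R^3$ which embeds $\partial M$ onto a set of Hausdorff
dimension $1$.
\end{corollary}

\begin{proof}
Every open Riemann surface has a holomorphic function without critical
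points \cite{GN}. Let $F$ be such a function on a neighborhood of
$\Mb$, and apply the last assertion of Theorem \ref{teo} to
$\phi=\re(F,iF,0)$.
\end{proof}

A minimal surface spanning a finite family $\Sigma$ of closed curves is
given by a continuous map $\phi$ of a compact bordered Riemann surface
into $\R^3$, which is a conformal minimal immersion in the interior and
maps the boundary onto $\Sigma$. (A nonorientable surface is replaced by
its orientable double cover.) Attaching a disk along each boundary
curve, we may regard the Riemann surface as the closure of a bordered
domain; see \cite{AS}. Theorem \ref{teo} with $\ep=\xi$ then gives the
remaining assertions.

\begin{corollary}
Let $S\subset\R^3$ be a compact minimal surface spanning a finite family
$\Sigma$ of closed curves, and let $\xi>0$. There is a compact complete
minimal immersion $X:M\to\R^3$ which embeds $\partial M$ onto a set of
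Hausdorff dimension $1$ and satisfies
\[
\de^H\big(\Sigma,X(\partial M)\big)<\xi,\qquad
\de^H\big(S,X(\Mb)\big)<\xi .
\]
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
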